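\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\tO}{\widetilde O}
\newcommand{\nm}[2]{\|#1\|_{[#2]}}

\title{\bf Limit law and efficiency of maximum smoothed likelihood
for semi-parametric clustering and regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixtures of products of unknown densities are commonly fitted by maximizing a
smoothed likelihood, and the same method underlies the simultaneous estimation
of clustering and regression. No limit law has been available for this
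estimator, and the known rates for the proportions are slower than parametric.
We prove that it estimates the component densities at the one-dimensional rate,
up to logarithms. Under an overlap condition, we obtain its limit law: the error
in the proportions and in smooth functionals is the average of the efficient
influence function plus an explicit bias of order $h^2$, where $h$ is the
bandwidth. The estimator is therefore semi-parametrically efficient after
undersmoothing or extrapolation. With the customary bandwidth $n^{-1/5}$ it is
not $\sqrt n$-consistent, even for Gaussian components. The results hold for
every fixed point of the algorithm whose average smoothed log-likelihood is
within a fixed constant of the maximum. They yield efficient estimators of
contrasts between latent group effects in regression.
\end{abstract}

\section{Introduction}
A mixture of products of univariate densities allows a population to be
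clustered without choosing a parametric family. The model is identifiable when
three coordinates have linearly independent component densities \citep{HZ,AMR}.
Its standard estimator is due to \citet{LHC}. It maximizes a likelihood in which
each density is replaced by the nonlinear smoothing of \citet{EL}, and it is
computed by a monotone version of the kernel algorithm of \citet{BCH}.

\medskip

\citet{MSBV} brought this method to regression with a group effect, when the
group is seen only through proxies. They showed that clustering first and
regressing afterwards biases the group effects, and they proposed to put the
response into the smoothed likelihood. Their simulations, run with bandwidth
$n^{-1/5}$, favour this proposal. They leave open the questions on which
inference depends. Is maximum smoothed likelihood $\sqrt n$-consistent and
asymptotically normal? Is it efficient, as parametric maximum likelihood is?

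\medskip

These questions already arise for the estimator of \citet{LHC}. \citet{ZH}
proved that it exists, and \citet{YLQ} studied a model with known proportions.
The closest work is \citet{DLM}, who proved consistency and rates of
convergence. They work mainly on compact sets and maximize over densities whose
logarithms have uniformly bounded second derivatives. Their rate for the
proportions is slower than $n^{-1/2}$. To our knowledge no limit law is known.
More is known for other estimators. \citet{BJR} obtained asymptotically normal
spectral estimators. \citet{GRV} proved, for bounded density ratios, that
histogram estimators of the proportions are efficient along some sufficiently
slowly refined sequence of partitions.

\medskip

We answer both questions for the unrestricted maximum smoothed likelihood
estimator on $\R^d$. Theorem~\ref{th:rate} gives the one-dimensional rate for
all parameters. It also shows that a fixed point of the algorithm either attains
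this rate or falls short of the maximum by a fixed amount per observation.
Theorem~\ref{th:main}, the main result, gives an expansion with the efficient
influence function and an explicit bias. It follows that a suitable bandwidth
makes the estimator efficient, whereas the customary bandwidth can make the bias
dominate. Theorem~\ref{th:reg} treats regression.

\medskip

Two ideas drive the proofs. The first is to compare a fixed point with the
average of the mixtures obtained by replacing one block of its parameters by the
truth. This extends to our non-convex model a basic inequality known for convex
models \citep{vdG}. The second is that the same inequality bounds the gap
between the nonlinear smoother and its tangent by the \emph{square} of the rate.
The smoother can then be linearized in the likelihood equations, after which we
follow the usual route to efficiency \citep[Chapter~25]{vdV}.

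\medskip

Section~\ref{sec:model} describes the model and the estimator.
Section~\ref{sec:main} states the asymptotic theory and its consequences for the
bandwidth. Section~\ref{sec:reg} returns to regression, and
Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{sec:app}.

\section{Mixture model and smoothed likelihood}\label{sec:model}

\subsection{Data and notation}
Let $Z\in\{1,\dots,K\}$ be an unobserved class, with $K\ge2$ known. We observe
$n$ independent copies of $X=(X_1,\dots,X_d)$, $d\ge3$, whose law $P$ has density
\begin{equation}\label{eq:model}
p=\sum_{k=1}^K p_k,\qquad p_k(x)=\pi_k\prod_{j=1}^d f_{kj}(x_j).
\end{equation}
The true parameter is $\theta=(\pi,f)$ and the empirical measure is $\Pn$. We write
\[
g_j=\sum_k\pi_kf_{kj},\qquad w_{kj}=\frac{\pi_kf_{kj}}{g_j},\qquad
t_k=\frac{p_k}{p},\qquad s_{kj}=(\log f_{kj})'.
\]
Thus $g_j$ is the density of $X_j$, while $w_{kj}$ and $t_k$ are the
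probabilities of class $k$ given $X_j$ and given $X$.

\subsection{Motivating example}
In \citet{MSBV}, blood pressure $Y$ depends on covariates $U$ and on a latent
level of physical activity through $Y=U^\top\gamma+\delta_Z+\text{noise}$.
Several conditionally independent proxies of $Z$ are recorded. The proxies and
$Y-U^\top\gamma$ together form a mixture of product laws, and the group effect
$\delta_k$ is a location parameter of its last coordinate. Inference on
$\delta_k$ therefore requires a limit law for functionals of the fitted
components.

\subsection{The estimator}

\paragraph{Smoothed log-likelihood}
Let $\mathcal K_h$ be the $N(0,h^2)$ density. The bandwidth is non-random, with
$h\asymp n^{-\alpha}$ and $0<\alpha<1$. Put $\cS u=\mathcal K_h*u$ and
$\cN u=\exp(\cS\log u)$. For a candidate $\hat\theta=(\hat\pi,\hat f)$, define
\[
\hat\phi_{kj}=\cN\hat f_{kj},\quad
\hat p_k=\hat\pi_k\prod_j\hat\phi_{kj},\quad
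\hat p=\sum_k\hat p_k,\quad
\hat t_k=\frac{\hat p_k}{\hat p},\quad
\ell_n(\hat\theta)=\Pn\log\hat p .
\]
The densities $\hat f_{kj}$ are unrestricted. By Jensen's inequality,
$\int\hat\phi_{kj}\le1$.

\paragraph{Algorithm}
The algorithm of \citet{LHC} starts from a soft partition of the sample, that
is, nonnegative weights $z_1,\dots,z_K$ summing to one at each observation. It
computes the weighted proportions and weighted kernel estimates, replaces $z_k$
by the resulting $\hat t_k$, and repeats. Its fixed points are the solutions of
\begin{equation}\label{eq:fix}
\hat\pi_k\hat f_{kj}(u)=\Pn\big[\hat t_k(X)\,\mathcal K_h(u-X_j)\big]
\qquad\text{for all }k,j,u .
\end{equation}

\paragraph{Assumptions}
The rate requires (A1)--(A3). The limit law also requires (A4).
\begin{itemize}
\item[(A1)] All $\pi_k$ are positive, and $f_{1j},\dots,f_{Kj}$ are linearly
independent for $j=1,2,3$.
\item[(A2)] Each $f_{kj}$ is positive on $\R$, and $\log f_{kj}$ has a bounded
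second derivative.
\item[(A3)] $\E|X|^\nu<\infty$ for some $\nu\in[2,\infty]$, where $\nu=\infty$
means that $|X|$ has an exponential moment. There are Lipschitz functions
$L_j\ge1+\max_k|s_{kj}|$ such that $L_j(X_j)^2$ has an exponential moment.
\item[(A4)] Each $\log f_{kj}$ has a bounded third derivative. For some $q>1$,
$\int f_{lj}^{1+q}f_{kj}^{-q}<\infty$ for all $k,l,j$; equivalently,
$\E\,w_{kj}(X_j)^{-q}<\infty$ for all $k,j$.
\end{itemize}
Gaussian components satisfy (A2) and (A3) with $\nu=\infty$ and
$L_j=C(1+|x|)$. They satisfy (A4) if the variance ratios within each coordinate
are below $2$, and they do so for every $q$ if these variances are equal.
Student components with a common number of degrees of freedom above $2$ satisfy
(A2)--(A4) with constant $L_j$ and every $q$.

\paragraph{Admissible fixed points}
The algorithm need not find a global maximum. For $\eta>0$, we call a fixed
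point \emph{admissible} if $\ell_n(\hat\theta)\ge\Pn\log p-\eta$. The constant
$\eta$ will not depend on $n$, so this is a weak requirement.

\begin{lemma}\label{lem:adm}
Assume (A1)--(A3), fix $\eta>0$ and let $n$ be large.
\begin{enumerate}
\item Maximizers of $\ell_n$ exist and are fixed points. Every fixed point with
$\ell_n(\hat\theta)\ge\max\ell_n-\eta/2$ is admissible.
\item If the initial partition satisfies $\Pn\sum_kz_k\log(z_k/t_k)\le\eta/2$,
then every limit point of the algorithm is an admissible fixed point. This
condition holds with probability tending to one if $\Pn\sum_k|z_k-t_k|\to0$ in
probability, at any rate.
\end{enumerate}
\end{lemma}

\section{Asymptotic behaviour of the estimator}\label{sec:main}

\subsection{Rate of convergence}
Components are always labelled so as to be closest to the true ones. Set
\[
r=h^2+(nh)^{-\nu/(2\nu+2)},
\]
where the exponent is $-1/2$ if $\nu=\infty$.

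\begin{theorem}\label{th:rate}
Under (A1)--(A3) there are constants $\eta,C>0$ such that, with probability
tending to one, every admissible fixed point satisfies
\[
|\hat\pi-\pi|+\sum_{k,j}\|\hat f_{kj}-f_{kj}\|_1+\sum_k\int|\hat t_k-t_k|\,p
\ \le\ r\,(\log n)^C .
\]
\end{theorem}

We keep this value of $\eta$ from now on. For $\nu=\infty$ and
$h\asymp n^{-1/5}$ the bound is $n^{-2/5}$ up to logarithms, whatever $d$ is.
This is the usual rate for one twice differentiable density observed directly.
The third term bounds the excess misclassification risk of the estimated
partition.

\subsection{Limit law}
We consider the functionals
\[
\chi(\theta)=\sum_{k,j}\pi_k\int c_{kj}f_{kj}=\E\,c_Z(X),
\qquad c_k(x)=\sum_jc_{kj}(x_j),
\]
where the $c_{kj}$ are locally Lipschitz and $|c_{kj}|+|c_{kj}'|\le CL_j^C$ for
some $C$. They include the proportions. Class means are ratios of two such
functionals when $|x|\le CL_j(x)^C$.

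\begin{lemma}\label{lem:eif}
Under (A1)--(A4) there are unique functions $a_1,\dots,a_K$ of the form
$a_k(x)=\sum_ja_{kj}(x_j)$, with $w_{kj}a_{kj}\in L^2(g_j)$, such that
$\psi=\sum_kt_ka_k$ satisfies
\begin{equation}\label{eq:grad}
\E[\psi(X)-c_k(X)\mid Z=k,\,X_j]=0\qquad\text{for all }k,j .
\end{equation}
The functions $v_{kj}=w_{kj}a_{kj}$ are locally Lipschitz, with
$|v_{kj}|+|v_{kj}'|\le CL_j^C$. Moreover $\psi-\chi(\theta)$ is the efficient
influence function of $\chi$ in model \eqref{eq:model}.
\end{lemma}

Put $\kappa_{kj}=s_{kj}'+s_{kj}^2/2$ and $\kappa_k(x)=\sum_j\kappa_{kj}(x_j)$.
Define
\begin{equation}\label{eq:bias}
b=\E\big[\{a_Z(X)-c_Z(X)\}\,\kappa_Z(X)\big]
+\frac12\sum_{k,j}\pi_k\int c_{kj}f_{kj}'',
\qquad
\Delta=r\,h^{\min(1,q/2)}+r^{\frac{2+2q}{2+q}} .
\end{equation}

\begin{theorem}\label{th:main}
Under (A1)--(A4) there is a constant $C$ such that, with probability tending to
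one, every admissible fixed point satisfies
\[
\big|\chi(\hat\theta)-\chi(\theta)-(\Pn-P)\psi-h^2b\big|\ \le\ \Delta\,(\log n)^C .
\]
\end{theorem}

The second term of $b$ is the ordinary bias of a kernel estimate. The first is
caused by using smoothed densities in the class probabilities, and it is present
even for proportions and means. We call an estimator of $\chi(\theta)$
\emph{efficient} if its error is $(\Pn-P)\psi+o_P(n^{-1/2})$. It is then regular
and asymptotically normal with the smallest possible variance
$\operatorname{Var}\psi(X)$ \citep[Lemma~25.23]{vdV}. Efficiency passes to
vectors of functionals and to smooth functions of them.

\subsection{Limits of the customary bandwidth}
The bias is present in the simplest examples, which include the Gaussian design
of \citet{MSBV}.

\begin{corollary}\label{cor:gauss}
Let the components be Gaussian with a common diagonal covariance matrix, and let
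the means $\mu_{1j},\dots,\mu_{Kj}$ be distinct for $j=1,2,3$. Let $\hat\theta$
be admissible and put $\hat\mu_{kj}=\int x\hat f_{kj}(x)\,dx$.
\begin{enumerate}
\item If $0<\alpha<1/4$, then $h^{-2}\{(\hat\pi,\hat\mu)-(\pi,\mu)\}$ converges
in probability to a non-zero vector.
\item If $1/4<\alpha<1/2$, then $(\hat\pi,\hat\mu)$ is efficient in the
semi-parametric model \eqref{eq:model}.
\end{enumerate}
\end{corollary}

With $h=n^{-1/5}$ the error is thus of exact order $n^{-2/5}$. A confidence ball
of radius $O_P(n^{-1/2})$ around the estimator then has coverage tending to zero.

\subsection{Advised procedures}
The bias can be removed by undersmoothing or by Richardson extrapolation. Write
$\hat\theta_h$ for any admissible fixed point at bandwidth $h$.

\begin{corollary}\label{cor:eff}
Assume (A1)--(A4).
\begin{enumerate}
\item If $(\nu-2)(q-1)>6$, there is $\alpha_0>1/4$, depending only on $\nu$ and
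$q$, such that $\chi(\hat\theta_h)$ is efficient for $1/4<\alpha<\alpha_0$.
\item If $\nu=\infty$ and $1/5\le\alpha\le1/4$, then
$\{4\chi(\hat\theta_h)-\chi(\hat\theta_{2h})\}/3$ is efficient.
\end{enumerate}
\end{corollary}

For light tails, two runs of the existing algorithm at bandwidths of the
customary order therefore give both the rate $n^{-2/5}$ for the densities, up to
logarithms, and efficient estimators of the functionals.

\section{Regression with latent group effects}\label{sec:reg}
We now observe copies of $(U,X_1,\dots,X_{d-1},Y)$, where $Y=U^\top\gamma+X_d$
and $X$ follows \eqref{eq:model}. The vector $U$ is independent of $(X,Z)$ and
has a finite, non-singular covariance matrix. Let $\rho$ be the derivative of
the loss. We assume that it is nondecreasing and Lipschitz, with
$|\rho|\le CL_d^C$. The group effects $\delta_k$ are defined by
\[
\int\rho(x-\delta_k)f_{kd}(x)\,dx=0,
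\qquad\text{with}\qquad
\lambda_k=\int\rho'(x-\delta_k)f_{kd}(x)\,dx>0 .
\]
This covers the Huber and logcosh losses. It covers mean and expectile
regression when $|x|\le CL_d(x)^C$, as for Gaussian noise. The noise law may
depend on the class, whereas \citet{MSBV} take it to be common.

Let $\hat\gamma$ be a $\sqrt n$-consistent estimator rounded to a grid of mesh
$n^{-1/2}$; the rounding is Le Cam's device. The slope of the least squares
regression of $Y$ on $U$ is suitable. Let $\hat\theta$ be an admissible fixed
point for the sample of $(X_1,\dots,X_{d-1},Y-U^\top\hat\gamma)$, so that the
response takes part in the clustering. Let $\hat\delta_k$ solve
$\int\rho(x-\hat\delta_k)\hat f_{kd}(x)\,dx=0$.

Denote by $\psi_k^\pi$ and $\psi_k^\delta$ the functions of Lemma~\ref{lem:eif}
for $c_{kd}=1$ and for $c_{kd}=\rho(\cdot-\delta_k)/(\pi_k\lambda_k)$, all other
$c_{lj}$ being zero. Once centred, they are the efficient influence functions of
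$\pi_k$ and $\delta_k$ when $\gamma$ is known.

\begin{theorem}\label{th:reg}
Under the conditions of Corollary~\ref{cor:eff}(1), with $\Pn$ the empirical
measure of the copies of $X$,
\begin{align*}
\hat\pi_k-\pi_k&=(\Pn-P)\psi_k^\pi+o_P(n^{-1/2}),\\
\hat\delta_k-\delta_k&=(\Pn-P)\psi_k^\delta-\E[U]^\top(\hat\gamma-\gamma)
+o_P(n^{-1/2}).
\end{align*}
In particular, the proportions and all contrasts $\delta_k-\delta_l$ are
estimated with the efficient limit law of the model in which $\gamma$ is known.
\end{theorem}

\section{Conclusion}\label{sec:concl}
Under our assumptions, maximum smoothed likelihood loses no information to first
order. Its only first-order defect is a bias of order $h^2$, which the customary
bandwidth makes larger than the standard error and which is easily removed. A
consistent starting partition is enough for these conclusions.

Several cases are not covered. We do not know whether the overlap condition in
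(A4) can be dropped from Theorem~\ref{th:main}. Our proofs use a Gaussian kernel
and continuous coordinates. In regression they exclude the quantile loss, and
they do not treat the variant of the algorithm that ties the $K$ noise densities
together and updates $\gamma$ at each step.

\appendix
\section{Technical details}\label{sec:app}

\subsection{Notation and tools}
Constants $C$, and those implicit in $O(\cdot)$, do not depend on $n$, $\eta$ or
the fixed point. We write $u\lesssim v$ or $u=\tO(v)$ if $|u|\le v(\log n)^C$
for large $n$. A quantity is \emph{negligible} if it is $O(n^{-B})$ for every
$B$. Bounds involving $\hat\theta$ hold with probability tending to one,
simultaneously for all admissible fixed points. The norm of $L^2(P)$ is
$\|\cdot\|_2$, the variable $\xi$ is standard normal, and
$f_{k,-j}=\prod_{i\ne j}f_{ki}$. We put
$\epsilon=(nh)^{-\nu/(2\nu+2)}\log^2n$, so that $\epsilon\lesssim r$.

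\paragraph{A measure of size}
For a positive probability density $g$ and an integrable $u$, let
\[
\nm ug=\inf_{u=u_1+u_2}\Big\{\Big(\int u_1^2/g\Big)^{1/2}+\|u_2\|_1^{1/2}\Big\}.
\]
This is subadditive, and $\nm{yu}g\le\max(1,|y|)\nm ug$ for $y\in\R$. Moreover
\begin{equation}\label{eq:norm}
\Big|\int Fu\Big|\le\|F\|_{L^2(g)}\nm ug+\|F\|_\infty\nm ug^2,
\qquad
\tfrac12\nm ug^2\le\int\min\Big(\frac{u^2}g,|u|\Big)\le4\nm ug^2 .
\end{equation}
The first bound is Cauchy--Schwarz. The second follows by taking
$u_1=u1\{|u|\le g\}$, and the third from $|u|\le2\max(|u_1|,|u_2|)$. In
particular $\|u\|_1\le\nm ug+\nm ug^2$.

\paragraph{Tails}
Let $E_j=\{L_j\le\log n\}$. By (A3) we may assume that every observation
satisfies $|X|\le n$ and $L_j(X_j)\le\frac12\log n$. By \eqref{eq:fix},
$\hat f_{kj}$ is a mixture of kernels centred at observations; we choose it to
be one if $\hat\pi_k=0$. Since $L_j$ is Lipschitz and $L_j(X_j)$ is
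sub-Gaussian, for every fixed $A$,
\begin{equation}\label{eq:tail}
\int_{E_j^c}L_j^A\,e^{Ah^2L_j^2}\,(g_j+\cS g_j+\hat f_{kj})
\quad\text{is negligible.}
\end{equation}

\paragraph{The tangent of the smoother}
Drop the indices $k,j$ and put $\phi=\cN f$. Define the linear operator
$\cA u=\phi\,\cS(u/f)$, with adjoint $\cA^*y=\cS(\phi y)/f$. Then $\cA f=\phi$,
and Jensen's inequality gives
\begin{equation}\label{eq:gap}
\cA\hat f-\hat\phi=\phi\,\{\cS(\hat f/f)-\cN(\hat f/f)\}\ \ge\ 0 .
\end{equation}
Let $\beta_{kj}$ be the integral of this gap and $\beta=\sum_{k,j}\beta_{kj}$.
By (A2), $\log\phi=\log f+O(h^2)$ and
$\log\{f(x+h\xi)/f(x)\}=h\xi s(x)+O(h^2\xi^2)$. Integrating over $\xi$ shows that
\begin{equation}\label{eq:sm}
\frac{\cS f}{f},\qquad \cA^*1,\qquad
\E\Big[\frac{\phi(\cdot+h\xi)^2}{f^2}\Big]
\qquad\text{all lie in }\big[e^{-Ch^2},e^{Ch^2L^2}\big].
\end{equation}
Hence $\int(\cS f-f)^2/g$ and $\int(\phi-f)^2/g$ are $O(h^4)$. Under (A4),
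$\log\{\phi(x+h\xi)/f(x)\}$ equals
$h\xi s+h^2(1+\xi^2)s'/2+O(h^3(1+|\xi|^3))$, so that
\begin{equation}\label{eq:sm3}
\phi/f=1+h^2s'/2+O(h^3),\qquad
\cA^*1=1+h^2\kappa+O\big(h^3L^Ce^{Ch^2L^2}\big).
\end{equation}
Note that $\kappa-s'/2=f''/(2f)$, and hence $\int fs'/2=\int f\kappa$.

\begin{lemma}\label{lem:ep}
Fix $A$ and coordinates $j_1,\dots,j_J$. Let $\Lambda$ be the set of functions
$\cS l$ with $|l(x)|\le n^A(1+x^2)$. Let $\Phi_n:\R^d\times\R^J\to[-1,1]$ be
non-random and $A$-Lipschitz in its second argument. With probability tending to
one, all functions $F(x)=\Phi_n(x,y_1(x_{j_1}),\dots,y_J(x_{j_J}))$ with
$y_1,\dots,y_J\in\Lambda$ satisfy
\[
|(\Pn-P)F|\le C(\epsilon\|F\|_2+\epsilon^2).
\]
\end{lemma}

For large $A$, the set $\Lambda$ contains every $\log\hat\phi_{kj}$, because
$|\log\hat f_{kj}(x)|\le C(x^2+n^2)/h^2$. It also contains the constants in
$[-n,n]$ and every $\cS y$ with $|y|\le1$.

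\begin{proof}
Let $\varrho=(nh)^{1/(\nu+1)}\log^2n$. The complement of the cube
$[-\varrho,\varrho]^d$ has $P$-measure $o(\epsilon^2)$, hence $\Pn$-measure
$o_P(\epsilon^2)$. If $H_N$ is the $N$th Hermite polynomial, then for
$|x|\le2\varrho$,
\[
h^N|(\cS l)^{(N)}(x)|=|\E[H_N(\xi)\,l(x+h\xi)]|\le Cn^{A+2}\sqrt{N!}.
\]
On an interval of length $h$, the Taylor polynomial of degree
$\lceil\log n\rceil$ therefore approximates $\cS l$ with negligible error. In
the rescaled variable its coefficients are $O(n^{A+2})$; round them to multiples
of $n^{-2}$. This gives a non-random family of functions, bounded by one and
vanishing off the cube, which approximates every $F$ on the cube within $C/n$.
The logarithm of its cardinality is at most
$C\varrho h^{-1}\log^2n=Cn\epsilon^2$. Bernstein's inequality and a union bound
complete the proof.
\end{proof}

By (A1), for $j\le3$ there are bounded functions $b_{kj}$ with
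$\int b_{kj}f_{lj}=1\{k=l\}$. Replacing $b_{Kj}$ by $1-\sum_{k<K}b_{kj}$, we may
assume that $\sum_kb_{kj}=1$.

\begin{lemma}\label{lem:inv}
Let $D=\nm{\hat p-p}p$ and $\hat m_{kj}=\int\hat\phi_{kj}$. If $D$ is smaller
than a fixed constant, then after relabelling
\[
|\hat\pi-\pi|+\sum_{k,j}\big\{(1-\hat m_{kj})
+\nm{\hat\phi_{kj}-f_{kj}}{g_j}\big\}\le CD .
\]
\end{lemma}

\begin{proof}
We use only that the $\hat\phi_{kj}$ are nonnegative with mass in $(0,1]$.
Suppose first that all masses equal one. Let
$B_{kj}=(\int b_{lj}\hat\phi_{kj})_{l\le K}$, a bounded vector whose entries sum
to one. Integrating $\hat p-p$ against products of three functions $b_{lj}$ gives
\[
\sum_k\hat\pi_k\,B_{k1}\otimes B_{k2}\otimes B_{k3}
=\sum_k\pi_k\,e_k\otimes e_k\otimes e_k+O(D),
\]
where $(e_k)$ is the canonical basis. A sum of $K$ rank-one tensors with three
linearly independent families of factors has a unique decomposition into $K$
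rank-one terms \citep{Kr}. So the equation without error term forces
$\hat\pi=\pi$ and $B_{kj}=e_k$, up to labels.

At that point the differential of the left side is injective. Indeed, for
$l\ne k$ its entry $(l,k,k)$ is $\pi_k\,dB_{k1}(l)$, and the sum constraint
determines $dB_{k1}(k)$. The same holds for $j=2,3$, and the entry $(k,k,k)$
then determines $d\hat\pi_k$. By compactness, $\hat\pi=\pi+O(D)$ and
$B_{kj}=e_k+O(D)$.

For any $j$, choose $i\le3$ with $i\ne j$. Then
\[
\sum_lB_{li}(k)\,\hat\pi_l\hat\phi_{lj}-\pi_kf_{kj}
=\int b_{ki}(x_i)\,(\hat p-p)\,dx_{-j},
\]
and the right side has $[g_j]$-size $O(D)$ by Cauchy--Schwarz. Inverting the
matrix $(B_{li}(k))_{k,l}=I+O(D)$ gives the claim.

In general $\int\hat p=1-O(D)$, and we apply this case to $\hat p/\int\hat p$.
We obtain $\nm{\hat\phi_{kj}/\hat m_{kj}-f_{kj}}{g_j}=O(D)$ and
$\hat\pi_k\prod_j\hat m_{kj}=\pi_k+O(D)$. Thus $\hat\pi_k\ge\pi_k-O(D)$ for every
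$k$. Both vectors sum to one, so $\hat\pi=\pi+O(D)$ and $\hat m_{kj}=1-O(D)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:adm} and~\ref{lem:eif}}

\begin{proof}[Proof of Lemma~\ref{lem:adm}]
We recall the argument of \citet{LHC} and \citet{ZH}. Let
$J(z,\hat\theta)=\Pn\sum_kz_k\log(\hat p_k/z_k)$. Its maximum over $z$ is
$\ell_n(\hat\theta)$ and is attained only at $z=\hat t$. Its maximum over
$\hat\theta$ is attained at the weighted proportions and kernel estimates,
uniquely apart from components of weight zero. So the algorithm maximizes $J$
alternately in its two arguments. The set of soft partitions is compact, and
both $\max_{\hat\theta}J(z,\hat\theta)$ and the update of $z$ are continuous on
it. Hence maximizers exist, and both maximizers and limit points are fixed points.

Since $\log\cN f_{kj}\ge\log f_{kj}-Ch^2$, the true parameter satisfies
\[
J(z,\theta)\ge\Pn\log p-Ch^2-\Pn\sum_kz_k\log(z_k/t_k).
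\]
Taking $z=t$ proves the first assertion. Taking for $z$ the initial partition
proves the second, by monotonicity. The last sentence holds because $u\log u$ is
uniformly continuous on $[0,1]$ and $|\log t_k(x)|\le C(1+|x|^2)$ is integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eif}]
Let $H=\bigoplus_{k,j}L^2(g_j)$. For $v\in H$ put $a_{kj}=v_{kj}/w_{kj}$ and
\[
\Psi v=\sum_kt_ka_k,\qquad
(\cI v)_{kj}=\E[\Psi v\mid Z=k,X_j=\cdot\,],\qquad
\bar c_{kj}=\E[c_k(X)\mid Z=k,X_j=\cdot\,].
\]
Equation \eqref{eq:grad} reads $\cI v=\bar c$, and $\bar c_{kj}-c_{kj}$ is constant.

\emph{Structure of $\cI$.} Write $\cI=M+T$, where $M$ collects the terms of
$\Psi v$ that belong to the conditioning coordinate. Then $M$ multiplies
$(v_{kj}(x))_k$ by the Gram matrix
\[
M_j(x)_{kl}=\int\frac{f_{k,-j}\,f_{l,-j}}{\sum_mw_{mj}(x)f_{m,-j}}\,dx_{-j}.
\]
These matrices are uniformly bounded by (A4), since $\max_mw_{mj}\ge1/K$. They
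are uniformly positive definite. Indeed, for $y\in\R^K$ and $i\le3$, $i\neq j$,
Cauchy--Schwarz gives
$y_k^2=(\int b_{ki}\sum_ly_lf_{l,-j})^2\le Cy^\top M_j(x)y$. The bound on $M$
shows that $\Psi:H\to L^2(P)$ is bounded, and conditioning shows that
$\cI=\Psi^*\Psi$. It also gives
\begin{equation}\label{eq:lift}
\nm{u(x_j)f_{k,-j}}p\le C\nm u{g_j}.
\end{equation}
For $i\ne j$, the block $(kj,li)$ of $T$ is an integral operator. Its kernel
with respect to $g_i$ is
\[
0\le\frac{\int t_kt_l\,p\,dx_{-ij}}{\pi_kf_{kj}(x_j)\,\pi_lf_{li}(x_i)}
\le C\min\Big\{\frac1{w_{li}(x_i)},\frac1{w_{kj}(x_j)}\Big\},
\]
where we used $t_kt_lp\le\min(p_k,p_l)$. The square of the kernel is at most
$C/(w_{li}w_{kj})$, so $T$ is Hilbert--Schmidt. Thus $\cI$ is a self-adjoint
Fredholm operator, and its range is $(\ker\Psi)^\perp$.

\emph{Existence and uniqueness.} Suppose that $\Psi v=0$, that is,
$\sum_kp_ka_k=0$. Write $p_ka_k=y_k\prod_jf_{kj}+\sum_ju_{kj}f_{k,-j}$ with
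$y_k\in\R$ and $\int u_{kj}=0$. The injectivity of the differential in the proof
of Lemma~\ref{lem:inv} gives $y_k=0$ and $\int b_{li}u_{ki}=0$ for $i\le3$ and
all $k,l$. Integrating $b_{ki}\sum_lp_la_l$ over $x_{-j}$, with $i\neq j$, then
gives $u_{kj}=0$. So every $a_k$ vanishes, which proves uniqueness. It also
gives $\langle v,\bar c\rangle_H=\sum_k\int p_ka_kc_k=0$. Hence
$\bar c\in(\ker\Psi)^\perp$, and a solution exists.

\emph{Regularity.} A solution satisfies $v=M^{-1}(\bar c-Tv)$, and $\bar c$ has
moments of all orders. Suppose that $v\in L^u$ with $u\ge2$, and let $u^*$ be the
conjugate exponent. If $u^*\le q$, H\"older's inequality shows that $Tv$ is
bounded. Otherwise it gives $|(Tv)_{kj}|\le Cw_{kj}^{-(1-q/u^*)}$. Then
$v\in L^{\tilde u}$ with $1/\tilde u=1/u-(1-1/q)$. Since $q>1$, the first case
occurs after finitely many steps. Hence $|v_{kj}|\le CL_j^C$ and
$\E|a_{kj}(X_j)|<\infty$. Next,
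\begin{equation}\label{eq:der}
|\partial_jt_k|\le2L_jt_k,\qquad |w_{kj}'|\le2L_jw_{kj}.
\end{equation}
We may therefore differentiate $M_j$ and
$(Tv)_{kj}(x)=\sum_{l,i\ne j}\E[t_l(x,X_{-j})a_{li}(X_i)\mid Z=k]$ under the
integral. Both derivatives are $O(L_j)$, which gives the bound on $v'$.

\emph{Efficiency.} The tangent space is generated by the paths whose class
densities are proportional to $p_k\prod_j(1+u\dot a_{kj})$, with $u\to0$ and
$\dot a_{kj}$ bounded. Such a path has score $\sum_kt_k\dot a_k-\E\dot a_Z$.
Along it, $\chi$ has derivative $\operatorname{Cov}(c_Z,\dot a_Z)$, which equals
$\operatorname{Cov}(\psi,\sum_kt_k\dot a_k)$ by \eqref{eq:grad}. Also
$P\psi=\chi(\theta)$, so $\psi-\chi(\theta)$ is an influence function. It lies
in the closed span of the scores, because the families $(w_{kj}\dot a_{kj})$ are
dense in $H$. This remains true for smooth compactly supported $\dot a_{kj}$,
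for which the paths satisfy (A1)--(A4).
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}}
Recall that $D=\nm{\hat p-p}p$. We prove the stronger statement
\begin{equation}\label{eq:strong}
D+|\hat\pi-\pi|+\sum_{k,j}\big\{\nm{\hat\phi_{kj}-f_{kj}}{g_j}
+\nm{\hat f_{kj}-f_{kj}}{g_j}\big\}\lesssim r,
\qquad \beta\lesssim r^2 .
\end{equation}
It implies the theorem, since it gives $\|\hat p_k-p_k\|_1\lesssim r$ and since
\begin{equation}\label{eq:post}
(\hat t_k-t_k)\,p=(\hat p_k-p_k)-\hat t_k(\hat p-p).
\end{equation}

\paragraph{Step 1: localization}
Let $p^+$ be $\hat p$ with each $\hat\pi_k$ replaced by $\max(\hat\pi_k,1/n)$.
Put $p^\circ=(p^++p)/2$ and $F=\log(p^\circ/p)$. Concavity of the logarithm and
admissibility give $\Pn F\ge-\eta/2$. We have $p^+\le2h^{-d}$, and
$p\ge e^{-C(1+|x|^2)}$ by (A2). So $-\log2\le F\le C\log n+C|x|^2$. As
$\E|X|^2<\infty$, it follows that $\Pn(F-\log^2n)_+=o_P(1)$ uniformly.
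Lemma~\ref{lem:ep}, applied to $\min(F/\log^2n,1)$, now gives
$PF\ge-\eta/2-o_P(1)$. On the other hand, $\log u\le2(\sqrt u-1)$ gives
\[
PF\le-\int(\sqrt{p^\circ}-\sqrt p)^2+K/n .
\]
Hence $D^2\le\|\hat p-p\|_1\le C\sqrt\eta$. We take $\eta$ small, so that
Lemma~\ref{lem:inv} applies.

\paragraph{Step 2: from $\hat\phi$ to $\hat f$}
Fix $k,j$, let $|y|\le1$, and write $\|\cdot\|$ for the norm of $L^2(g_j)$. By
\eqref{eq:tail} and \eqref{eq:sm},
$\|\cS y\|^2\le\int y^2\,\cS g_j\le2\|y\|^2+h^4$. Put $D_1=D+\epsilon+h^2$. The
following equalities hold up to $O(D_1\|y\|+D_1^2)$:
\[
\hat\pi_k\int y\hat f_{kj}
=\Pn[\hat t_k\,\cS y(X_j)]
=\int\hat p_k\,\cS y
=\hat\pi_k\int f_{kj}\,\cS y
=\hat\pi_k\int yf_{kj}.
\]
They follow, in order, from \eqref{eq:fix}, from Lemma~\ref{lem:ep} with
\eqref{eq:norm}, from Lemma~\ref{lem:inv}, and from \eqref{eq:sm}. Let
$u=\hat f_{kj}-f_{kj}$ and take for $y$ the function $u/g_j$ clipped to $[-1,1]$.
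Then $\int yu=\int\min(u^2/g_j,|u|)\ge\|y\|^2$, and therefore
\begin{equation}\label{eq:fhat}
\nm{\hat f_{kj}-f_{kj}}{g_j}\le CD_1\lesssim D+r .
\end{equation}

\paragraph{Step 3: a basic inequality for fixed points}
Replace one block of parameters at a time by its true value, and average:
\[
p^{(0)}=\sum_k\hat p_k\frac{\pi_k}{\hat\pi_k},\qquad
p^{(j)}=\sum_k\hat p_k\frac{\phi_{kj}}{\hat\phi_{kj}},\qquad
\bar p=\frac1{d+1}\sum_{j=0}^dp^{(j)} .
\]
By Jensen's inequality, $\phi_{kj}/\hat\phi_{kj}\le\cS(f_{kj}/\hat f_{kj})$.
Integrating \eqref{eq:fix} against $f_{kj}/\hat f_{kj}$ then gives
$\Pn[\hat t_k\phi_{kj}/\hat\phi_{kj}]\le\hat\pi_k$. Also
$\Pn\hat t_k=\hat\pi_k$. Hence $\Pn(\bar p/\hat p)\le1$. Since
$(u-1)/(u+1)\le(u-1)/2$ for $u\ge0$, we obtain
\begin{equation}\label{eq:basic}
\Pn F\le0,\qquad\text{where now }F=\frac{\bar p-\hat p}{\bar p+\hat p}.
\end{equation}
The function $F=\tanh\{\frac12\log(\bar p/\hat p)\}$ is Lipschitz in the
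$\log\hat\pi_k$ and $\log\hat\phi_{kj}$, so Lemma~\ref{lem:ep} applies to it.

Define $R$, $e$ and $Q$ by
\begin{equation}\label{eq:R}
p=\hat p+(d+1)(\bar p-\hat p)+R,\qquad e=\nm Rp,\qquad
Q=\int\frac{(\bar p-\hat p)^2}{\bar p+\hat p}.
\end{equation}
We claim that
\begin{equation}\label{eq:Q}
\|F\|_2^2+D^2\le C(Q+e^2).
\end{equation}
Where $|R|\le p/2$ we have $p\le2(d+1)\bar p$. Elsewhere
$p\le4\min(R^2/p,|R|)$. This bounds $\|F\|_2^2$. Where $|R|\le|p-\hat p|/2$, the
quantities $|p-\hat p|$ and $|\bar p-\hat p|$ are comparable, and
$\bar p+\hat p\le5\max(p,|p-\hat p|)$. Elsewhere $|p-\hat p|\le2|R|$. With
\eqref{eq:norm}, this bounds $D^2$.

We have $\int F\hat p=\frac12\int(\bar p-\hat p)-\frac12Q$, so \eqref{eq:R} gives
\[
PF=(d+\tfrac12)Q+\tfrac12\int(\bar p-\hat p)+\int FR .
\]
By \eqref{eq:basic} and Lemma~\ref{lem:ep},
$PF\le C(\epsilon\|F\|_2+\epsilon^2)$. By \eqref{eq:norm},
$|\int FR|\le e\|F\|_2+e^2$. Using \eqref{eq:Q} and Young's inequality, we find
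\begin{equation}\label{eq:key}
d\,Q+\tfrac12\int(\bar p-\hat p)\le C(e^2+\epsilon^2).
\end{equation}

\paragraph{Step 4: the remainder}
Put $D_2=D+h^2$ and $\tilde p=\sum_k\pi_k\prod_j\phi_{kj}$, so that
$|\tilde p-p|\le Ch^2p$. Expand $\tilde p$ multilinearly around
$(\hat\pi,\hat\phi)$. The terms of order zero and one add up to
$\hat p+(d+1)(\bar p-\hat p)$. In the other terms, write each remaining factor
$\hat\phi_{kj}$ as $f_{kj}+(\hat\phi_{kj}-f_{kj})$. Then $R-(p-\tilde p)$ is a
sum of boundedly many products of a scalar and $d$ univariate functions. Each
factor is a bounded scalar, an $f_{kj}$, or a difference of size $O(D_2)$ by
Lemma~\ref{lem:inv}. Each product has at least two differences.

Split each functional difference as $u_1+u_2$, with $\int u_1^2/g_j$ and
$\|u_2\|_1$ both $O(D_2^2)$. The products that contain some $u_2$ have $L^1$
norm $O(D_2^3)$. The sum $R_1$ of the others satisfies $\int R_1^2/G\le CD_2^4$,
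where $G=\prod_jg_j$. Split $R_1$ according to whether $G\le p/D_2$, and use
Cauchy--Schwarz on the complement. This gives
\begin{equation}\label{eq:e}
e\le Ch^2+CD_2\,\omega(D_2),\qquad
\omega(u)=u^{1/2}+\Big(\int_{\{uG>p\}}G\Big)^{1/4}.
\end{equation}
Since $p>0$ everywhere, $\omega(u)\downarrow0$ as $u\downarrow0$.

\paragraph{Step 5: the mass term controls the Jensen gap}
Let $m_{kj}=\int\phi_{kj}=1-O(h^2)$. By \eqref{eq:gap}, and then by
\eqref{eq:tail}, \eqref{eq:sm} and \eqref{eq:fhat},
\begin{equation}\label{eq:mass}
m_{kj}-\hat m_{kj}=\beta_{kj}+\int(f_{kj}-\hat f_{kj})(\cA^*1-1)
=\beta_{kj}+\tO\big(h^2(D+r)\big).
\end{equation}
Since $\sum_k(\pi_k-\hat\pi_k)=0$,
\[
(d+1)\int(\bar p-\hat p)
=\sum_k(\pi_k-\hat\pi_k)\Big(\prod_j\hat m_{kj}-1\Big)
+\sum_{k,j}\hat\pi_k(m_{kj}-\hat m_{kj})\prod_{i\ne j}\hat m_{ki}.
\]
Up to $\tO(h^2(D+r))$, the first sum is at least $-CD\beta$ and the second is at
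least $\beta/C$. If $\eta$ is small, so is $D$, and \eqref{eq:Q} and
\eqref{eq:key} yield
\[
D^2+\beta\le C(e^2+\epsilon^2)+\tO\big(h^2(D+r)\big).
\]
By \eqref{eq:e} and Step 1, we can fix $\eta$ so small that the term $Ce^2$ is
at most $D^2/2+O(h^4)$. Then $D^2+\beta\lesssim r^2+rD$, so $D\lesssim r$ and
$\beta\lesssim r^2$. Lemma~\ref{lem:inv} and \eqref{eq:fhat} give the rest of
\eqref{eq:strong}.\qed

\subsection{Proof of Theorem~\ref{th:main}}
We test \eqref{eq:fix} against a bounded approximation of $a_{kj}$. Set
\[
\tau=\max\big(h,r^{2/(2+q)}\big),\quad
\zeta_j=\min\Big\{1,\Big(2-\frac{L_j}{\log n}\Big)_+\Big\},\quad
a^n_{kj}=\frac{\zeta_jv_{kj}}{w_{kj}\vee\tau},\quad c^n_{kj}=\zeta_jc_{kj}.
\]
Let $v^n_{kj}=w_{kj}a^n_{kj}$, and define
\[
\psi_n=\sum_{k,j}t_k\,a^n_{kj}=\Psi v^n,\qquad
\hat\psi=\sum_{k,j}\hat t_k\,\cS a^n_{kj}.
\]
By (A4), $P(w_{kj}<\tau)\le C\tau^q$ and
$\|1/(w_{kj}\vee\tau)\|_2\le C\tau^{-(1-q/2)_+}$. With Lemma~\ref{lem:eif},
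\eqref{eq:tail} and the choice of $\tau$, this gives
\begin{equation}\label{eq:budget}
\|v^n-v\|_H\lesssim\tau^{q/2},\qquad
\frac{r^2}\tau+r\tau^{q/2}+rh\Big\|\frac1{w_{kj}\vee\tau}\Big\|_2+rh+h^3
\le C\Delta .
\end{equation}
By \eqref{eq:der}, $|a^n_{kj}|+|(a^n_{kj})'|\lesssim1/(w_{kj}\vee\tau)$, and
$w_{kj}$ changes by a bounded factor within distance $h\log n$ of a point of
$E_j$. Also $|c^n_{kj}|+|(c^n_{kj})'|\lesssim1$. Now
$\cA^*y(x)=\E[y(x+h\xi)\phi(x+h\xi)/f(x)]$, and the event $|\xi|>\frac12\log n$
has negligible probability. So \eqref{eq:sm} and Cauchy--Schwarz give, on $E_j$,
\begin{equation}\label{eq:lip}
|\cS a^n_{kj}-a^n_{kj}|+|\cA^*\cS a^n_{kj}-a^n_{kj}|
\lesssim\frac h{w_{kj}\vee\tau},
\qquad |\cA^*c^n_{kj}-c^n_{kj}|\lesssim h .
\end{equation}
Outside $E_j$ these functions are $\tO(\tau^{-1}e^{Ch^2L_j^2})$. By
\eqref{eq:tail}, that region contributes negligibly below.

\paragraph{Step 1: replacing the estimated score}
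Put $u_{kj}=\pi_k(\hat\phi_{kj}-f_{kj})+(\hat\pi_k-\pi_k)f_{kj}/d$. By
\eqref{eq:strong},
\begin{equation}\label{eq:lin}
\nm{u_{kj}}{g_j}\lesssim r,\qquad
\Big\|\hat p_k-p_k-\sum_ju_{kj}f_{k,-j}\Big\|_1\lesssim r^2 .
\end{equation}
With \eqref{eq:lift} this gives $\nm{\hat p_k-p_k}p\lesssim r$. Since
$|\hat t_k-t_k|\le1$, \eqref{eq:norm} and \eqref{eq:post} then give
$\|\hat t_k-t_k\|_2\lesssim r$. We have
\[
\hat\psi-\psi_n=\sum_{k,j}(\hat t_k-t_k)\,\cS a^n_{kj}
+\Psi\big(w(\cS a^n-a^n)\big).
\]
Hence $\|\hat\psi-\psi_n\|_2\lesssim r/\tau+h$ by \eqref{eq:lip}, while
$\|\hat\psi-\psi_n\|_\infty\lesssim1/\tau$. Apply Lemma~\ref{lem:ep}, after
rescaling, and \eqref{eq:norm}. Both $(\Pn-P)(\hat\psi-\psi_n)$ and
$\int(\hat\psi-\psi_n)(\hat p-p)$ are $\tO(r^2/\tau+rh)$. By Chebyshev's
inequality, $(\Pn-P)(\psi_n-\psi)\lesssim n^{-1/2}\tau^{q/2}$. Therefore
\begin{equation}\label{eq:s1}
\Pn\hat\psi-\int\hat\psi\,\hat p
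=(\Pn-P)\psi-\int\psi_n(\hat p-p)+\tO(\Delta).
\end{equation}

\paragraph{Step 2: linearizing the smoother}
Drop the indices $k,j$. By \eqref{eq:gap} and the bound $\beta\lesssim r^2$,
every bounded $y$ satisfies
\[
\int y\hat\phi=\int\hat f\,\cA^*y+\tO(r^2\|y\|_\infty).
\]
Take $y=\cS a^n$. By \eqref{eq:norm}, \eqref{eq:strong}, \eqref{eq:budget} and
\eqref{eq:lip}, we have $\int(\hat f-f)(\cA^*\cS a^n-a^n)=\tO(\Delta)$. Also
$\int f\,\cA^*\cS a^n=\int\phi\,\cS a^n=\int a^nf\,\cA^*1$. Consequently
\begin{equation}\label{eq:l1}
\int\hat\phi\,\cS a^n
=\int a^n\hat f+\int a^nf\,(\cA^*1-1)+\tO(\Delta)
=\int a^n\hat f+h^2\int af\kappa+\tO(\Delta).
\end{equation}
The last equality uses \eqref{eq:sm3} and \eqref{eq:budget}, together with
$\pi_ka^nf=v^ng$ and $\pi_kaf=vg$. Next take $y=c^n$ and use
$\int f\,\cA^*c^n=\int c^n\phi$. The same argument gives
\begin{equation}\label{eq:l2}
\int c^n\hat\phi=\int c\hat f+h^2\int cf\kappa-\frac{h^2}2\int cf''+\tO(\Delta).
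\end{equation}
Finally, \eqref{eq:sm3}, \eqref{eq:strong} and \eqref{eq:mass} give
\begin{equation}\label{eq:l3}
\hat m=1+h^2\int f\kappa+\tO(h^3+r^2).
\end{equation}
We have $\int a^n\hat f=\int af+\tO(r/\tau+\tau^{q/2})$,
$\int c\hat f=\int cf+\tO(r)$ and $\hat\pi=\pi+\tO(r)$. These three quantities
are thus bounded. Since $h^2\le r$, they may be replaced by their limits
wherever they are multiplied by $h^2$.

\paragraph{Step 3: the left side of \eqref{eq:s1}}
By \eqref{eq:fix}, $\Pn\hat\psi=\sum_{k,j}\hat\pi_k\int a^n_{kj}\hat f_{kj}$. So
\eqref{eq:l1} and \eqref{eq:l3} give
\begin{align*}
\Pn\hat\psi-\int\hat\psi\,\hat p
&=\sum_{k,j}\hat\pi_k\Big\{\int a^n_{kj}\hat f_{kj}
-\Big(\prod_{i\ne j}\hat m_{ki}\Big)\int\hat\phi_{kj}\,\cS a^n_{kj}\Big\}\\
&=-h^2\sum_{k,j}\pi_k\Big\{\int a_{kj}f_{kj}\kappa_{kj}
+\Big(\int a_{kj}f_{kj}\Big)\sum_{i\ne j}\int f_{ki}\kappa_{ki}\Big\}+\tO(\Delta)\\
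&=-h^2\,\E[a_Z\kappa_Z]+\tO(\Delta).
\end{align*}

\paragraph{Step 4: the right side of \eqref{eq:s1}}
Define $c^n_k$ and $\bar c^n$ from the $c^n_{kj}$, and put $y=\cI v^n-\bar c^n$.
Since $\cI v=\bar c$, we have $\|y\|_H\lesssim\tau^{q/2}$. The bounds on $M$ and
on the kernel of $T$ show that $\cI$ is bounded on $L^\infty$, so
$\|y\|_\infty\lesssim1$. By \eqref{eq:lin} and \eqref{eq:norm},
\[
\sum_k\int(\psi_n-c^n_k)(\hat p_k-p_k)
=\sum_{k,j}\int y_{kj}u_{kj}+\tO(r^2/\tau)=\tO(\Delta).
\]
Using \eqref{eq:l2} and \eqref{eq:l3} as in Step 3, we deduce that
\begin{align*}
\int\psi_n(\hat p-p)
&=\sum_{k,j}\hat\pi_k\Big(\prod_{i\ne j}\hat m_{ki}\Big)\int c^n_{kj}\hat\phi_{kj}
-\chi(\theta)+\tO(\Delta)\\
&=\chi(\hat\theta)-\chi(\theta)+h^2\,\E[c_Z\kappa_Z]
-\frac{h^2}2\sum_{k,j}\pi_k\int c_{kj}f_{kj}''+\tO(\Delta).
\end{align*}
Substituting Steps 3 and 4 into \eqref{eq:s1} proves the theorem.\qed

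\subsection{Proofs of the corollaries and of Theorem~\ref{th:reg}}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The assumptions hold with $\nu=\infty$ and every $q$. For $\alpha<1/2$ and $q$
large, $\Delta$ is smaller than $h^2+n^{-1/2}$ by a power of $n$. The vector
$(\pi,\mu)$ is the image under a diffeomorphism of the functionals $\pi_k$ and
$\pi_k\mu_{kj}$. By Theorem~\ref{th:main}, it remains to find a linear
combination of these functionals with $b\ne0$.

Let $\sigma_j^2$ be the common variance in coordinate $j$, and take
$c_{kj}(x)=(\mu_{kj}^2-2\mu_{kj}x)/(2\sigma_j^4)$. Then $\int c_{kj}f_{kj}''=0$.
Since $\kappa_{kj}(x)=(x-\mu_{kj})^2/(2\sigma_j^4)-\sigma_j^{-2}$, the difference
$y=\kappa_k-c_k$ is an additive function that does not depend on $k$. By
\eqref{eq:grad}, $\psi-c_Z$ is orthogonal to $y$, to $a_Z$ and to $c_Z$. Also
$\E[a_Z\mid X]=\psi$. Hence $\E[(a_Z-c_Z)y]=0$ and
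\[
b=\E[(a_Z-c_Z)c_Z]=\E\psi^2-\E c_Z^2=\E(\psi-c_Z)^2 .
\]
If this were zero, every $c_k$ would equal $\psi$ almost everywhere, because
every $p_k$ is positive. But the $c_k$ are distinct affine functions. So $b>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
Put $u=\nu/(\nu+1)$. At $\alpha=1/4$ we have $r\asymp n^{-3u/8}$. The condition
$(\nu-2)(q-1)>6$ is equivalent to $3u>2(2+q)/(1+q)$. This says that the second
term of $\Delta$ is smaller than $n^{-1/2}$ by a power of $n$. The same holds
for the first term if $3u>4-\min(q,2)$, and this follows from
$2(2+q)/(1+q)\ge\max(2,4-q)$. By continuity, both strict inequalities persist
for $\alpha$ slightly above $1/4$, where also $h^2=o(n^{-1/2})$. This proves (1).

In case (2), $r\asymp n^{-(1-\alpha)/2}$. The exponents of $1/n$ in the two
terms of $\Delta$ are $(1-\alpha)/2+\alpha\min(1,q/2)$ and
$(1-\alpha)(1+q)/(2+q)$. Both exceed $1/2$, since $q>1$ and $\alpha\le1/4$. The
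extrapolation cancels the term $h^2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
A ball of radius $O(n^{-1/2})$ contains boundedly many grid points. It is
therefore enough to treat a non-random sequence $\gamma_n=\gamma+O(n^{-1/2})$ in
place of $\hat\gamma$. Let $X^n$ be $X$ with last coordinate
$Y-U^\top\gamma_n=X_d-U^\top(\gamma_n-\gamma)$.

If the slope were $\gamma_n$, then $X^n$ would have density $p$, and
Theorem~\ref{th:rate} and Corollary~\ref{cor:eff} would apply to its copies. The
density $p$ is positive and continuously differentiable, and the Fisher
information for the slope is constant and finite. So the laws of the sample
under $\gamma_n$ and $\gamma$ are contiguous
\citep[Lemma~7.6, Theorem~7.2 and Example~6.5]{vdV}. Under the true law we
therefore still have $\hat\pi\to\pi$ and $\|\hat f_{kd}-f_{kd}\|_1\to0$ in
probability, and
\[
\chi(\hat\theta)=\Pn\psi(X^n)+o_P(n^{-1/2}),
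\]
where $\Pn$ now averages over the copies of $(X,U)$.

By Lemma~\ref{lem:eif} and \eqref{eq:der}, the essential supremum of
$|\partial_d\psi|$ over shifts of $x_d$ by at most one is bounded by
$Ce^{CL_d}\sum_{k,j}L_j^Ct_k/w_{kj}$. This bound is $P$-integrable, because
$t_kp/w_{kj}=g_jf_{k,-j}$. The largest observed $|U|$ is $o_P(\sqrt n)$.
Dominated convergence and the law of large numbers thus give
\[
\Pn\psi(X^n)=\Pn\psi(X)-\E[U]^\top(\gamma_n-\gamma)\,P\partial_d\psi
+o_P(n^{-1/2}).
\]
Differentiating \eqref{eq:grad} for $j=d$ shows that
$P\partial_d\psi=\sum_k\pi_k\int c_{kd}'f_{kd}$. This equals $0$ for
$\psi_k^\pi$ and $1$ for $\psi_k^\delta$. The expansion of $\hat\pi_k$ follows.

Finally, let $\Gamma(\delta)=\int\rho(x-\delta)f_{kd}(x)\,dx$, and define
$\hat\Gamma$ likewise from $\hat f_{kd}$. We have shown that
\[
\frac{\hat\pi_k}{\pi_k\lambda_k}\,\hat\Gamma(\delta_k)
=(\Pn-P)\psi_k^\delta-\E[U]^\top(\gamma_n-\gamma)+o_P(n^{-1/2}).
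\]
Since $\rho$ is Lipschitz and $\Gamma(\delta_k)=0$,
\[
|\hat\Gamma(\delta)-\hat\Gamma(\delta_k)-\Gamma(\delta)|
\le C|\delta-\delta_k|\,\|\hat f_{kd}-f_{kd}\|_1 .
\]
The function $\hat\Gamma$ is continuous and monotone, and
$\Gamma'(\delta_k)=-\lambda_k$. So a root exists with probability tending to
one, and every root satisfies
$\hat\delta_k-\delta_k=\{1+o_P(1)\}\hat\Gamma(\delta_k)/\lambda_k$.
\end{proof}

\end{document}
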